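\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\cat}{\mathsf c}
\newcommand{\Dav}{\mathsf D}
\newcommand{\val}{\mathsf v}
\newcommand{\LL}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\title[Catenary degrees of locally half-factorial orders]{The optimal bound for the catenary degree of locally half-factorial orders}
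\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OO$ be a locally half-factorial order in an algebraic number field with non-trivial Picard group $G$. Philipp bounded the catenary degree of $\OO$ by the square of the Davenport constant $\Dav(G)$. We prove the bound $2\Dav(G)$ and show that it is attained for every value of $\Dav(G)$. We also determine the catenary degree and the set of distances if $\OO$ is seminormal and $G$ is cyclic, and, without seminormality, if $|G|=2$.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

In a noetherian domain $R$, factorizations into atoms exist but need not be unique. Three invariants measure how far uniqueness fails. The elasticity $\rho(R)$ bounds the quotient of two factorization lengths of an element. The set of distances $\Delta(R)$ collects the gaps between consecutive lengths. The catenary degree $\cat(R)$ is the least $N$ such that any factorization of an element can be turned into any other by replacing at most $N$ atoms by at most $N$ atoms at a time. For a ring of integers with class group $G$ one has $\cat(R)\le\Dav(G)$, where $\Dav(G)$ is the Davenport constant, and equality holds if $G$ is non-trivial and cyclic or an elementary $2$-group \cite[Chapter 6]{GHK}.

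An order $\OO$ in an algebraic number field is \emph{locally half-factorial} if all its localizations $\OO_\p$ at non-zero primes are half-factorial. Let $\OO$ be such an order and $G=\Pic(\OO)$. Let $G_\p$ be the image of $\overline\OO_\p^\times/\OO_\p^\times$ in $G$, and set
\[
k=\#\{\p\mid G_\p\ne0\}.
\]
Philipp \cite[Theorem 1.1]{Ph} proved that $\cat(\OO)\le\Dav(G)^2$ if $|G|\ge2$. For $|G|=2$ he obtained
\begin{equation}\label{philipp}
\cat(\OO)=2+\min\{2,k\},\qquad \rho(\OO)=\tfrac12\cat(\OO),\qquad \Delta(\OO)=[1,\cat(\OO)-2],
\end{equation}
provided that the localizations have exponent $1$, which here means that $\OO$ is seminormal.

Since then, Rago \cite{Ra} has characterized the half-factorial orders, and $\min\Delta(\OO)$ has been determined for quadratic orders \cite{BGR,Re}. For seminormal, locally half-factorial orders, results of Geroldinger, Kainrath and Reinhart \cite{GKR} reduce the case $k=0$ to zero-sum sequences over $G$, and Geroldinger and Zhong \cite{GZ} showed that $\Delta(\OO)$ is an interval for every $k$. Kettinger and Moles computed the elasticity of orders with prime conductor (see \cite{KM}). These results leave open how large $\cat(\OO)$ and $\max\Delta(\OO)$ can be. This is the question we address.

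For $|G|=2$ our answer needs some local data. Let $A_\p$ and $B_\p$ be the sets of principal and of non-principal $\p$-primary atoms of the monoid of invertible ideals of $\OO$, and set
\[
E_\p=B_\p B_\p\setminus A_\p A_\p,\qquad k'=\#\{\p\mid A_\p A_\p\cap B_\p B_\p\ne\emptyset\}.
\]
We call $\p$ \emph{symmetric} if $G_\p\ne0$, $E_\p\ne\emptyset$, and $E_\p=\{aW^{-1}\mid W\in E_\p\}$ for some invertible ideal $a$.

\begin{theorem}\label{main}
Let $\OO$ be a non-principal, locally half-factorial order in an algebraic number field, and suppose that $G=\Pic(\OO)$ is non-trivial.
\begin{enumerate}
\item We have $\cat(\OO)\le2\Dav(G)$ and $\Delta(\OO)\subset[1,2\Dav(G)-2]$. If $\cat(\OO)=2\Dav(G)$, then $G$ is an elementary $2$-group or $|G|=3$. Conversely, every non-trivial elementary $2$-group $G$ is the Picard group of infinitely many seminormal, locally half-factorial orders with
\[
\cat(\OO)=2\Dav(G),\qquad\Delta(\OO)=[1,2\Dav(G)-2],\qquad\rho(\OO)=\Dav(G).
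\]
\item Let $\OO$ be seminormal. Then $\cat(\OO)\le\Dav(G)+\mathsf r_2(G)+1$, where $\mathsf r_2(G)$ is the $2$-rank of $G$, and $\cat(\OO)\le\Dav(G)$ if $\gcd(|G|,6)=1$. Moreover:
\begin{itemize}
\item if $G$ is cyclic of order $n\ge4$, then $\cat(\OO)=n$ and $\Delta(\OO)=[1,n-2]$;
\item if $|G|=p$ is a prime, then
\[
\cat(\OO)=\max\{p,\,2+\min\{2,k\}\},\qquad\rho(\OO)=\frac{p+\min\{p,k\}}2,\qquad\Delta(\OO)=[1,\cat(\OO)-2].
\]
\end{itemize}
\item Let $|G|=2$. If $k=0$, then $\OO$ is half-factorial, and $\cat(\OO)$ is the maximum of $2$ and of the numbers $\cat(\OO_\p)$ with $B_\p=\emptyset$. If $k\ge1$, then
\begin{itemize}
\item $\cat(\OO)=4$ if $k'\ge2$ or some prime is symmetric, and $\cat(\OO)=3$ otherwise;
\item $\rho(\OO)=\frac32$ if $k=1$ and $E_\p=\emptyset$ for the prime with $G_\p\ne0$, and $\rho(\OO)=2$ otherwise;
\item $\Delta(\OO)=[1,\cat(\OO)-2]$.
\end{itemize}
\end{enumerate}
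\end{theorem}

Since $\Dav(C_2^r)=r+1$, no function of $\Dav(G)$ gives a better bound than part 1, and the same orders attain the first bound in part 2. Parts 2 and 3 both contain \eqref{philipp}. The extra conditions in part 3 are needed: in Example~\ref{example} we give an order in $\Q(\zeta_5)$ with $|G|=2$, $k=1$ and $\cat(\OO)=4$. We do not decide whether $\cat(\OO)=6$ occurs for $|G|=3$, nor whether the bounds in part 2 hold without seminormality.

The quadratic bound in \cite{Ph} comes from lifting chains of factorizations from the monoid of invertible ideals. We work instead with the $\mathcal R$-classes of a single element, as in \cite{CGLPR,Ph10}, and count how many factors of a long factorization are needed to obtain a multiple of a given ideal. As in the treatment of Krull monoids in \cite{GGS}, products of two atoms form a separate case. The remaining case is settled by averaging over the primes. The extremal orders are constructed with the sieve argument of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB}, which Narkiewicz \cite{Na} applied to units.

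Section~\ref{sec:pre} fixes the notation and recalls the structure of the ideal monoid. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:cons} treats quadratic and cubic fields and contains the example.

\section{Preliminaries}\label{sec:pre}

We use the terminology of \cite{GHK}, and intervals $[m,n]$ consist of integers. For an element $a$ of a reduced atomic monoid $H$, let $\mathsf Z(a)$ be its set of factorizations and $\LL(a)$ the set of their lengths. The distance of two factorizations is the larger of the two lengths left after common atoms are cancelled. An \emph{$N$-chain} is a sequence in $\mathsf Z(a)$ whose consecutive members have distance at most $N$. The least $N$ such that any two members of $\mathsf Z(a)$ are joined by an $N$-chain is $\cat(a)$, and $\cat(H)=\sup_a\cat(a)$. By \cite[Theorem 1.6.3]{GHK},
\begin{equation}\label{delta}
\Delta(H)\subset[1,\cat(H)-2].
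\end{equation}

Let $G$ be a finite abelian group. Then $\Dav(G)$ is the least $d$ such that every sequence of $d$ elements of $G$ has a non-empty zero-sum subsequence. We write $\mathsf r_\ell(G)$ for the $\ell$-rank and $\mathsf r^*(G)=\sum_\ell\mathsf r_\ell(G)$, where $\ell$ runs through the primes. For subgroups $G_0\subset G$ and $n,n_i\in\N$ we have \cite[Section 5.1]{GHK}
\begin{equation}\label{dav}
\Dav(C_n)=n,\qquad\Dav(G)\ge\Dav(G/G_0)+\Dav(G_0)-1,\qquad\Dav\Big(\bigoplus_iC_{n_i}\Big)\ge1+\sum_i(n_i-1).
\end{equation}

\subsection*{The monoid of invertible ideals}
From now on, $\OO$ and $G$ are as in Theorem~\ref{main}, and $\Dav=\Dav(G)\ge2$. Let $M$ be the monoid of invertible ideals of $\OO$, let $[x]\in G$ be the class of an invertible fractional ideal $x$, and let $H=\{x\in M\mid[x]=0\}$. Then $H$ is the reduced multiplicative monoid of $\OO$. Divisibility between elements of $H$ is the same in $H$ and in $M$. By \cite[Theorem 3.7.1]{GHK},
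\[
M=\coprod_\p M_\p,\qquad\text{where }M_\p=(\OO_\p\setminus\{0\})/\OO_\p^\times,
\]
and we write $x_\p$ for the components of $x\in M$. A prime is \emph{regular} if it does not contain the conductor. In this case $M_\p$ is freely generated by $\p$. Every class contains infinitely many regular primes \cite[Corollary 2.11.16]{GHK}. Hence $H$ is not factorial, and $\Delta(H)$ contains the set of distances of the monoid of zero-sum sequences over $G$. In particular (see \cite[Propositions 2.3 and 2.4]{GZ}),
\begin{equation}\label{krull}
[1,\Dav-2]\subset\Delta(H)\quad\text{if $G$ is cyclic or an elementary $2$-group.}
\end{equation}

The local structure is due to Kainrath \cite[Theorem 3.3]{Ka}; see also \cite[Section 4]{Ph} and \cite[Section 3]{Ra}. The ring $\overline\OO_\p$ is a discrete valuation ring, say with valuation $\val_\p$. The atoms of $\OO_\p$ are its elements of value $1$, and $\OO_\p$ contains every element of value at least $2$. The order $\OO$ is seminormal if and only if its conductor is squarefree \cite[Proposition 4.5]{Ra}, that is, if each $\OO_\p$ contains every element of positive value. Thus, for $x,y\in M_\p$,
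\begin{equation}\label{div}
x\mid y\quad\text{if }\val_\p(y)\ge\val_\p(x)+2,\quad\text{or if $\OO$ is seminormal and }\val_\p(y)\ge\val_\p(x)+1.
\end{equation}
The groups $\Gamma_\p=\overline\OO_\p^\times/\OO_\p^\times$ are finite, and there is an exact sequence \cite[Chapter I, \S12]{Ne}
\begin{equation}\label{exact}
\overline\OO^\times\longrightarrow\bigoplus_\p\Gamma_\p\longrightarrow G\longrightarrow\Pic(\overline\OO)\longrightarrow0.
\end{equation}
The classes of the elements of $M_\p$ of a fixed value $m$ lie in one coset of $G_\p$. They fill this coset if $m\ge2$, and also if $m=1$ and $\OO$ is seminormal.

An \emph{atom} will always be an atom of $H$, and the atoms of $M$ are called \emph{$M$-atoms}. Every factorization of $x\in M$ into $M$-atoms has length $|x|=\sum_\p\val_\p(x)$. If $|x|\ge\Dav$, then some atom divides $x$, and every atom $U$ satisfies $|U|\le\Dav$. Consequently $\rho(H)\le\Dav$.

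\section{Proof of the main theorem}\label{sec:proof}

We first set up the counting argument used in all three parts. Then we prove the upper bounds, treat the case $|G|=2$, and construct the extremal orders.

\subsection*{Inner and outer atoms}

\begin{definition}
Let $N\in\N$. An \emph{$N$-pair} $(a,\CC)$ consists of an element $a\in H$ with $\cat(a)>N$ and a non-empty proper subset $\CC\subset\mathsf Z(a)$ such that
\begin{itemize}
\item every member of $\CC$ has length greater than $N$, and
\item every factorization of $a$ that shares an atom with a member of $\CC$ belongs to $\CC$.
\end{itemize}
An atom dividing $a$ is \emph{inner} if it occurs in a member of $\CC$, and \emph{outer} otherwise. A divisor $x\in M$ of $a$ is \emph{inner} if all atoms dividing $x$ are inner. Its \emph{cost} is
\[
\kappa(x)=\sum_{\p:\;x_\p\ne1}\min\{\val_\p(a),\,\val_\p(x)+2\}.
\]
\end{definition}

Note that a factorization outside $\CC$ consists of outer atoms. The first part of the next lemma is a form of the description of the catenary degree by $\mathcal R$-classes \cite{CGLPR,Ph10}.

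\begin{lemma}\label{pair}
Let $N\in\N$.
\begin{enumerate}
\item If $\cat(H)>N$, then there is an $N$-pair.
\item Let $(a,\CC)$ be an $N$-pair, and let the atom $U$ divide a proper subproduct of $z\in\mathsf Z(a)$. Then $U$ is inner if and only if $z\in\CC$. In particular, every divisor of a product of at most $N$ factors of a member of $\CC$ is inner.
\item Let $(a,\CC)$ be an $N$-pair. If $x\mid a$ and $\kappa(x)\le N$, then $x$ is inner.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $a$ with $\cat(a)>N$ and $|a|$ minimal. Being joined by an $N$-chain is an equivalence relation on $\mathsf Z(a)$ with at least two classes. All factorizations of length at most $N$ are equivalent, so some class $\CC$ contains none of them. Two factorizations sharing an atom $U$ are equivalent, since $\cat(a/U)\le N$.

2. Refactoring the subproduct gives a factorization of $a$ that contains $U$ and shares an atom with $z$.

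3. Let $z\in\CC$. For each $\p$ with $x_\p\ne1$, put $\mu=\min\{\val_\p(a),\val_\p(x)+2\}$ and choose at most $\mu$ factors of $z$ of total $\p$-value at least $\mu$. Let $h$ be the subproduct formed by all chosen factors. For these $\p$ we have $h_\p=a_\p$ or $\val_\p(h)\ge\val_\p(x)+2$. So $x\mid h$ by \eqref{div}, and part 2 applies.
\end{proof}

\subsection*{The general bound}

\begin{lemma}\label{average}
Let $(a,\CC)$ be an $N$-pair. Then $a$ is a product of two outer atoms, or $N+1\le\frac32(\Dav+1)$.
\end{lemma}

\begin{proof}
Let $U_1\cdots U_s$ be a factorization outside $\CC$ in which $|U_s|$ is the smallest of the $|U_i|$. As $a$ has two distinct factorizations, $s\ge2$. Suppose that $s\ge3$ and set $b=a/U_s$. Then $|a|\le\frac32|b|$. If $|b|<\Dav$, we are done because $N+1\le|a|$.

Let $|b|\ge\Dav$. List the primes with $a_\p\ne1$ as $\p_1,\p_2,\ldots$ so that $\val_{\p_i}(b)/\val_{\p_i}(a)$ is non-increasing. For every $j$ we then have
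\[
\sum_{i<j}\val_{\p_i}(a)\le\frac32\sum_{i<j}\val_{\p_i}(b).
\]
Choose $j$ such that $e=\Dav-\sum_{i<j}\val_{\p_i}(b)$ lies in $[1,\val_{\p_j}(b)]$. Let $y$ be a divisor of $b_{\p_j}$ of value $e$, and set $x=b_{\p_1}\cdots b_{\p_{j-1}}y$. Since $|x|=\Dav$, some atom divides $x$. It divides $b$, so it is outer by Lemma~\ref{pair}.2. Now Lemma~\ref{pair}.3 gives
\[
N+1\le\kappa(x)\le\tfrac32(\Dav-e)+e+2\le\tfrac32(\Dav+1).\qedhere
\]
\end{proof}

\begin{proposition}\label{general}
We have $\cat(H)\le2\Dav$. If equality holds, then $G$ is an elementary $2$-group or $|G|=3$.
\end{proposition}

\begin{proof}
If $\cat(H)>2\Dav$, there is a $2\Dav$-pair $(a,\CC)$. Since $|a|>2\Dav$, the element $a$ is not a product of two atoms. Lemma~\ref{average} yields $2\Dav+1\le\frac32(\Dav+1)$, which is false for $\Dav\ge2$.

Now let $\cat(H)=2\Dav$. The non-trivial groups with $\Dav\le3$ are $C_2$, $C_3$ and $C_2^2$, so we may assume $\Dav\ge4$. Let $(a,\CC)$ be a $(2\Dav-1)$-pair. By Lemma~\ref{average}, $a=UU'$ with outer atoms $U,U'$. The members of $\CC$ have length at least $2\Dav\ge|a|$. Hence $|U|=|U'|=\Dav$, and every inner atom is a principal $M$-atom.

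Let $S=\{\p\mid a_\p\ne1\}$. For $\p\in S$ we have $[a_\p]=0$, and we fix an inner atom $u_\p\mid a_\p$. It divides neither $U$ nor $U'$. Therefore $\val_\p(U)$ and $\val_\p(U')$ are positive, and they are at most $2$ by \eqref{div}. So $\val_\p(a)\in\{2,3,4\}$ and $|S|\ge2$. In particular, $U_\p$ and $U'_\p$ have no principal divisor other than $1$. By Lemma~\ref{pair}.2, $a/u_\p$ is inner, whence:
\begin{equation}\label{indep}
\text{if $b\in H$ divides $a/u_\p$ for some $\p\in S$, then $[b_\q]=0$ for all $\q$.}
\end{equation}

For each $\p\in S$ we construct a set $X_\p\subset G$ with $|X_\p|\ge\val_\p(a)$ such that every element of $X_\p-X_\p$ is the class of a divisor of $a_\p$.

\textbf{Case 1.} $v=\val_\p(a)\in\{2,3\}$. One of $U_\p,U'_\p$ is a product $x_1\cdots x_{v-1}$ of $v-1$ $M$-atoms. Let $X_\p=\{[x_1\cdots x_i]\mid i\in[0,v-1]\}$. These $v$ classes are distinct. Their differences have the form $[y]$ or $-[y]=[a_\p/y]$ with $y\mid a_\p$.

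\textbf{Case 2.} $\val_\p(a)=4$. Let $X_\p=G_\p$. As $u_\p$ is principal, all elements of $M_\p$ have their class in $G_\p$. Each class in $G_\p$ contains an element of value $2$, and this element divides $a_\p$. Write $U_\p=xy$ with $M$-atoms $x,y$. Then $0,[x],[xy]$ are distinct, and $x\mid a_\p/u_\p$ by \eqref{div}. If $|G_\p|=3$, then $[U'_\p]=-[xy]=[x]$, and $b=xU'/U'_\p$ contradicts \eqref{indep}. Thus $|G_\p|\ge4$.

Suppose that $\val_\p(a)=3$ for all $\p\in S$, so that $3|S|=2\Dav$. Take the two $M$-atoms $x_1,x_2$ of Case 1 for all primes of $S$ but one. By \eqref{indep}, their classes form a zero-sum free sequence. Hence $2(|S|-1)\le\Dav-1$, and so $\Dav\le3$, a contradiction.

We may therefore fix $\p\in S$ with $\val_\p(a)$ even. Let $Y=\{0\}$ if $\val_\p(a)=2$, and $Y=\{0,[x]\}$ with $x$ as in Case 2 otherwise. We claim that the addition map
\[
Y\times\prod_{\q\in S\setminus\{\p\}}X_\q\longrightarrow G
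\]
is injective. Given two tuples with the same sum, subtract them in such an order that the first entry becomes $0$ or $[x]$. The entries of the difference are then the classes of the components of some $b\in H$ dividing $a/u_\p$. They vanish by \eqref{indep}, which proves the claim. Since $v\ge2^{v/2}$ for $v\in\{2,3,4\}$, we obtain $|G|\ge2^{|a|/2-1}=2^{\Dav-1}$. If $G=\bigoplus_iC_{n_i}$ with $n_i\ge2$, then \eqref{dav} gives $\prod_in_i\ge\prod_i2^{n_i-1}$. Hence all $n_i$ equal $2$.
\end{proof}

\subsection*{Seminormal orders}

\begin{proposition}\label{seminormal}
Let $\OO$ be seminormal. Then $\cat(H)\le\Dav$, or there is a subgroup $0\ne G_0\subset G$ with
\[
\cat(H)\le\Dav(G/G_0)+2\mathsf r^*(G_0)+1.
\]
Moreover, $\cat(H)\le3$ if $|G|=3$ and $k\le1$, and $\cat(H)\le4$ if $G\cong C_4$.
\end{proposition}

\begin{proof}
Let $N=\cat(H)-1$, let $(a,\CC)$ be an $N$-pair, and let $U$ be an outer atom with $|U|$ minimal. We set
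\[
m_\p=\val_\p(U),\qquad J=\{\p\mid0<m_\p<\val_\p(a)\},\qquad G_0=\sum_{\p\in J}G_\p,\qquad\delta=\Dav(G/G_0).
\]
Let $J_0\subset J$ be minimal with $\sum_{\p\in J_0}G_\p=G_0$, and let $j=|J_0|$. For $\p\in J_0$, choose a maximal subgroup $Q_\p$ of $G_0$ containing $G_\q$ for all $\q\in J_0\setminus\{\p\}$. It does not contain $G_\p$. So $G_0\to\bigoplus_{\p\in J_0}G_0/Q_\p$ is surjective, and $j\le\mathsf r^*(G_0)$.

Let $\mathcal F$ be the set of all $b\in H$ with $b\mid a$ and $\val_\p(b)=m_\p$ for all $\p$. Such a $b$ agrees with $U$ outside $J$. For $\p\in J$, every element of value $m_\p$ divides $a_\p$, and the classes of these elements fill $[U_\p]+G_\p$. Thus the components of a member of $\mathcal F$ on $J\setminus J_0$ may be prescribed freely among the elements of value $m_\p$, since the class can be corrected on $J_0$. For $b\in\mathcal F$ let $W(b)=\{\p\in J\mid[b_\p]\ne[U_\p]\}$. Finally, set
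\[
\mathcal F_0=\{b\in\mathcal F\mid|W(b)\setminus J_0|\le\delta\},\qquad\lambda=\max\{\max\LL(b)\mid b\in\mathcal F_0\}.
\]
We prove three assertions.
\begin{itemize}
\item[\textbf{A1}] If an atom $V$ properly divides $b\in\mathcal F$, then $V_\p=b_\p$ for some $\p\in W(b)$. Hence $\max\LL(b)\le\max\{1,|W(b)|\}$.
\item[\textbf{A2}] If $N\ge\delta+2j$, then some $b\in\mathcal F_0$ is inner.
\item[\textbf{A3}] $\cat(H)\le\max\{\delta+2j,\ \lambda+j+1\}$.
\end{itemize}

\emph{Proof of A1.} Assume the contrary. Whenever $V_\p=b_\p$, replace this component of $V$ by $U_\p$. This changes neither its class nor its value. Every other component has value less than $m_\p$ and so divides $U_\p$. We obtain a principal divisor of $U$ different from $1$ and $U$, which is impossible.

\emph{Proof of A2.} Let $x$ be a divisor of $U$ consisting of one $M$-atom for each $\p\in J_0$.

Suppose first that $|U/x|\ge\delta$. Then $U/x$ has a divisor $t$ with $1\le|t|\le\delta$ and $[t]\in G_0$. Choose $\eps\in\bigoplus_{\p\in J_0}\Gamma_\p$ with $[\eps]=[t]$, and set $b_0=\eps U/t$. As $1\le\val_\p(b_0)\le m_\p$ for $\p\in J_0$, we have $b_0\in H$ and $b_0\mid a$. Since $|b_0|<|U|$, the element $b_0$ is inner. An atom dividing $b_0$ does not divide $U$, so it has value $m_\p$ at some $\p\in J_0$. Thus $\max\LL(b_0)\le j$. If $|U/x|<\delta$, we set $t=U$ and $b_0=1$ instead. In both cases,
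\[
\max\LL(b_0)+|t|+j\le\delta+2j\le N,
\]
and at most $\delta$ primes $\p\notin J_0$ satisfy $t_\p\ne1$.

Extend a factorization of $b_0$ to a member of $\CC$. Multiplying $b_0$ by at most $|t|+j$ of the further factors, we obtain a subproduct $h$ with $\val_\p(h)\ge m_\p$ for all $\p$ and $\val_\p(h)>m_\p$ for $\p\in J_0$. It is inner by Lemma~\ref{pair}.2. For $\p\notin J$ we have $U_\p\mid h$, because $U_\p=1$ or $U_\p=a_\p=h_\p$. For $\p\in J\setminus J_0$ with $t_\p=1$ we have $U_\p\mid b_0\mid h$. At all these primes put $b_\p=U_\p$. At the other primes of $J\setminus J_0$ let $b_\p$ be a divisor of $h_\p$ of value $m_\p$. Complete these components on $J_0$ to some $b\in\mathcal F$. Then $b\in\mathcal F_0$, and $b\mid h$ by \eqref{div}.

\emph{Proof of A3.} Assume that $N\ge\max\{\delta+2j,\lambda+j+1\}$. Among the inner $b\in\mathcal F_0$, choose one that differs from $U$ at as few primes of $J\setminus J_0$ as possible. If $\q$ is such a prime, let $b'\in\mathcal F_0$ arise from $b$ by replacing $b_\q$ by $U_\q$ and correcting the class on $J_0$. If there is none, let $b'=U$. In both cases $b'$ differs from $b$ at no more than $j+1$ primes, all in $J$.

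Extend a factorization of $b$ to a member of $\CC$. Multiplying $b$ by at most $j+1$ of the further factors raises the value at all these primes. So $b'$ divides a product of at most $\lambda+j+1\le N$ factors and is inner. This contradicts the choice of $b$ or of $U$.

\smallskip
By A1 we have $\lambda\le\delta+j$, so A3 gives $\cat(H)\le\delta+2\mathsf r^*(G_0)+1$. If $G_0=0$, then $j=0$ and all $W(b)$ are empty. Hence $\lambda=1$ and $\cat(H)\le\Dav$. This proves the first statement, and for the others we may assume $G_0\ne0$.

If $|G|=3$ and $k\le1$, then $j=\delta=1$ and $|W(b)|\le1$, so A3 gives $\cat(H)\le3$. Let $G\cong C_4$. If $G_0=G$, the bound just proved is $4$. If $|G_0|=2$, then $j=1$ and $\delta=2$, and it suffices to show $\lambda\le2$. Assume that $b\in\mathcal F$ has a factorization of length at least $3$. As $|b|\le4$, two of the factors are $M$-atoms. By A1 they equal $b_\p$ and $b_\q$ for distinct $\p,\q\in W(b)$. Then $[U_\p]$ and $[U_\q]$ both equal the non-zero element of $G_0$. So $U=U_\p U_\q$ and $|b|=2$, a contradiction.
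\end{proof}

\begin{lemma}\label{prime}
Let $\OO$ be seminormal and $|G|=p$ a prime. Then $\rho(H)=(p+\min\{p,k\})/2$. If $k\ge2$, then $2\in\Delta(H)$.
\end{lemma}

\begin{proof}
Let $m=\min\{p,k\}$. Put $w_\p=1$ if $M_\p$ contains a principal $M$-atom and $w_\p=\frac12$ otherwise, and let
\begin{equation}\label{weight}
w(x)=\sum_\p w_\p\val_\p(x).
\end{equation}
A principal $M$-atom has weight $1$. Let $U$ be any other atom, so that $2\le|U|\le p$. If $w_\p=1$ and $U_\p\ne1$, then $U_\p$ is a non-principal $M$-atom by \eqref{div}, and hence $G_\p\ne0$. Therefore $1\le w(U)\le(p+m)/2$. As $w$ is additive, $\rho(H)\le(p+m)/2$.

Fix $0\ne g\in G$. For $i\in[1,p]$ choose $M$-atoms $x_i,y_i$ of classes $g,-g$ as follows. For $i\le m$ both lie in $M_{\p_i}$, where $\p_1,\ldots,\p_m$ are distinct primes with $G_{\p_i}=G$. For $i>m$ they are regular primes. Then $x_1\cdots x_p$ and $y_1\cdots y_p$ are atoms. By \eqref{div}, $x_iy_i$ is a product of two principal $M$-atoms for $i\le m$. So $\prod_ix_iy_i$ has factorizations of lengths $2$ and $p+m$.

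If $k\ge2$, then $a=(x_1y_2)(y_1x_2)$ has factorizations of lengths $2$ and $4$. Removing two principal $M$-atoms from $a$ always leaves a product of two principal $M$-atoms. Thus $\LL(a)=\{2,4\}$.
\end{proof}

\subsection*{Picard groups of order two}
In this subsection $|G|=2$. Here $G_\p\ne0$ holds if and only if $A_\p$ and $B_\p$ are both non-empty, and $E_\p$ is the set of atoms of value $2$ in $M_\p$.

\begin{lemma}\label{pairing}
If no principal $M$-atom divides $a\in H$, then $\cat(a)\le2$.
\end{lemma}

\begin{proof}
The factorizations of $a$ are obtained by factoring $a$ into $M$-atoms and pairing these in an arbitrary way. Two pairings of the same $M$-atoms are joined by a $2$-chain. By \eqref{div}, each $M$-atom of $M_\p$ divides each product of three $M$-atoms of $M_\p$, so $\cat(M)\le3$ by induction on the length. Before a step that replaces at most three $M$-atoms, we pass to a pairing in which they occupy at most two pairs. The step then has distance at most $2$ in $\mathsf Z(a)$.
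\end{proof}

\begin{proposition}\label{two}
Part 3 of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
If $k=0$, then $H=H'\times\coprod_{B_\p=\emptyset}M_\p$, where $H'$ consists of the elements $x\in\coprod_{A_\p=\emptyset}M_\p$ with $|x|$ even. All these monoids are half-factorial. As $H'$ is not factorial, $\cat(H')=2$ by Lemma~\ref{pairing}. The catenary degree of a coproduct is the supremum of those of its factors, and the assertion follows.

Let $k\ge1$ and $G_\p\ne0$. If $xx'=uu'$ with $x,x'\in B_\p$ and $u,u'\in A_\p$, then $(x\q)(x'\q)=uu'(\q^2)$ for a non-principal regular prime $\q$. If there is no such equation, take $u\in A_\p$ and $x\in B_\p$. By \eqref{div}, $u^3=u'(xx')$ with $u'\in A_\p$ and $x'\in B_\p$, and $xx'$ is an atom. Either way, some element has factorizations of lengths $2$ and $3$. So $1\in\Delta(H)$, $\rho(H)\ge\frac32$ and $\cat(H)\in\{3,4\}$. In view of \eqref{delta}, the formulas for $\cat(H)$ and $\Delta(H)$ follow from two assertions.
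\begin{itemize}
\item[\textbf{A1}] If $k'\ge2$ or some prime is symmetric, then $\LL(a)=\{2,4\}$ for some $a\in H$.
\item[\textbf{A2}] If $\cat(H)=4$, then $k'\ge2$ or some prime is symmetric.
\end{itemize}

\emph{Proof of A1.} If $k'\ge2$, we follow \cite{Ph} and take $a=a_\p a_\q$ with $\p\ne\q$, $a_\p\in A_\p A_\p\cap B_\p B_\p$ and $a_\q\in A_\q A_\q\cap B_\q B_\q$. If $\p$ is symmetric, we take $a$ as in the definition. Then $W\mapsto a/W$ permutes the principal elements of value $2$ in $M_\p$. It preserves $E_\p$, and hence also the complement $A_\p A_\p$. In both cases $2\in\LL(a)$, two principal $M$-atoms can be removed from $a$, and every such removal leaves a product of two principal $M$-atoms.

\emph{Proof of A2.} Let $(a,\CC)$ be a $3$-pair. Every principal $M$-atom dividing $a$ has cost at most $3$ and is therefore inner. So in a factorization $U_1\cdots U_s$ outside $\CC$, each $U_i$ is a product of two non-principal $M$-atoms.

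Assume that $s\ge3$. The product of any two of these $2s$ $M$-atoms is principal and divides a proper subproduct. By Lemma~\ref{pair}, its cost is at least $4$. Hence $\val_\p(a)\notin\{2,3\}$ for all $\p$. If $\val_\p(a)=1$, then $a_\p\in B_\p$. If $\val_\p(a)\ge4$, then $\val_\p(a/U_i)\ge3$ for some $i$. Any member of $A_\p$ would divide $a/U_i$ and be outer, so $A_\p=\emptyset$. Now Lemma~\ref{pairing} gives $\cat(a)\le2$, a contradiction.

Thus $s=2$ and $|a|=4$, and the members of $\CC$ consist of four principal $M$-atoms. If $a_\p\ne1$, then $a_\p$ divides neither $U_1$ nor $U_2$, so both have positive value at $\p$. Hence there are at most two such primes. If there are two, then $k'\ge2$. If there is only one, say $\p$, then $G_\p\ne0$ and $U_1\in E_\p$. Every $W\in E_\p$ divides $a$ and is outer. Thus $a/W\notin A_\p A_\p$, that is, $a/W\in E_\p$. So $\p$ is symmetric.

\smallskip
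It remains to compute the elasticity. If $k=1$ and $E_\p=\emptyset$ for the prime with $G_\p\ne0$, then the weight \eqref{weight} of every atom is $1$ or $\frac32$. So $\rho(H)=\frac32$. Otherwise there is an atom $xy$ with $x\in B_\p$ and $y\in B_\q$, where $G_\p,G_\q\ne0$ and possibly $\p=\q$. Take $u\in A_\p$ and $u'\in A_\q$. Since $\Gamma_\p$ and $\Gamma_\q$ are finite, $(xy)^e=u^eu'^e$ for some $e\in\N$. Together with $\rho(H)\le\Dav$, this gives $\rho(H)=2$.
\end{proof}

\subsection*{Orders attaining the bound}
Seminormal $T$-block monoids with larger distances than the monoid of zero-sum sequences over their class group appear in \cite[Section 3]{GZ}. To obtain orders, we must also control the Picard group.

Let $K=\Q(\zeta)$, where $\zeta$ is a primitive $40$th root of unity. This field has class number one \cite{MM}. For each prime number $p\equiv21\pmod{40}$ we fix a prime $\PP$ of $K$ above $p$. Its Frobenius automorphism is $\sigma\colon\zeta\mapsto-\zeta$, and its residue field is $\F_{p^2}$. The group $\Gamma(\PP)=\F_{p^2}^\times/\F_p^\times$ is cyclic of order $p+1\equiv2\pmod4$. The quadratic residue symbol $(\cdot/\PP)$ factors through $\Gamma(\PP)$ and identifies its $2$-part with $\{\pm1\}$.

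\begin{lemma}\label{sieve}
There is an infinite set of such primes $\PP=\pi_\PP\OO_K$ with the following properties.
\begin{enumerate}
\item The maps $\OO_K^\times\to\Gamma(\PP)$ are surjective, and the numbers $(p+1)/2$ are pairwise coprime.
\item The restriction of $(\cdot/\PP)$ to $\OO_K^\times$ does not depend on $\PP$.
\item The symbol $(\pi_\PP/\PP')$ has the same value for all $\PP\ne\PP'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S(x)$ be the set of primes $p\le x$ with $p\equiv21\pmod{40}$ such that $(p+1)/2$ has no prime factor below $x^{2/9}$. The lower bound of the linear sieve \cite[Chapter 8]{HR}, with the level of distribution $x^{1/2-o(1)}$ given by the Bombieri--Vinogradov theorem, yields $|S(x)|\gg x/(\log x)^2$. Here we use that $2/9<1/4$.

Suppose that $p\in S(x)$ and that $\OO_K^\times\to\Gamma(\PP)$ is not surjective. Since $p^2\equiv9\pmod{16}$, the eighth root of unity $\zeta^5$ is a non-square modulo $\PP$. So the image has odd index. This index is at least $x^{2/9}$, and the image has at most $2x^{7/9}$ elements.

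The fixed field $\Q(\zeta^2)$ of $\sigma$ has unit rank $3$, while $K$ has unit rank $7$. Hence we can fix units $\eps_1,\ldots,\eps_4$ such that the $\eta_i=\eps_i/\sigma(\eps_i)$ are multiplicatively independent. Let $y=\lceil(2x^{7/9})^{1/4}\rceil$. By the pigeonhole principle, $\prod_i\eps_i^{e_i}$ is trivial in $\Gamma(\PP)$ for some non-zero $(e_i)\in[-y,y]^4$. Then $\prod_i\eta_i^{e_i}\equiv1\pmod\PP$, so $p$ divides the norm of $\prod_i\eta_i^{e_i}-1$. This norm is a non-zero integer of size $\exp(O(y))$ and has $O(y)$ prime factors. Therefore surjectivity fails for only $O(y^5)=O(x^{35/36})$ members of $S(x)$. Letting $x$ grow rapidly, we obtain an infinite set with property 1.

Choose generators $\pi_\PP$, and let $\mathfrak l$ be the unique prime of $K$ above $2$. Both $\OO_K^\times$ and $K_{\mathfrak l}^\times$ have finitely many square classes. On an infinite subset, therefore, property 2 holds and all $\pi_\PP$ lie in one square class of $K_{\mathfrak l}^\times$. As $\sqrt{-1}\in K$, Hilbert reciprocity gives
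\[
(\pi_\PP/\PP')(\pi_{\PP'}/\PP)=(\pi_\PP,\pi_{\PP'})_{\mathfrak l}=(\pi_\PP,\pi_\PP)_{\mathfrak l}=(\pi_\PP,-1)_{\mathfrak l}=1.
\]
So the symbol depends only on the unordered pair $\{\PP,\PP'\}$. Ramsey's theorem provides an infinite subset with property 3.
\end{proof}

\begin{proposition}\label{sharp}
Let $r\in\N$, and let $\PP_0,\ldots,\PP_r$ be distinct primes from the set in Lemma~\ref{sieve}. Then $\OO=\Z+\PP_0\cdots\PP_r$ is seminormal and locally half-factorial, and
\[
\Pic(\OO)\cong C_2^r,\qquad\cat(\OO)=2r+2,\qquad\Delta(\OO)=[1,2r],\qquad\rho(\OO)=r+1.
\]
\end{proposition}

\begin{proof}
The order $\OO$ consists of the integers of $K$ whose residue modulo each $\PP_i$ lies in the prime field. Its conductor is $\PP_0\cdots\PP_r$, and $\PP_i$ is the only prime above $\p_i=\PP_i\cap\OO$. So $\OO_{\p_i}$ has the same maximal ideal as the discrete valuation ring $(\OO_K)_{\PP_i}$. Thus $\OO$ is seminormal and locally half-factorial, and $\Gamma_{\p_i}=\Gamma(\PP_i)$.

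By \eqref{exact}, $G$ is the cokernel of $\OO_K^\times\to\bigoplus_i\Gamma(\PP_i)$. By property 1, the image contains the odd part of this sum. By properties 1 and 2, its projection to the $2$-part $\{\pm1\}^{r+1}$ is the diagonal. Hence $G\cong C_2^r$ and $G_{\p_i}=\{0,g_i\}$, where $g_0+\ldots+g_r=0$ is the only non-trivial relation over $\F_2$.

The principal fractional ideal $\pi_{\PP_i}\OO$ has an $M$-atom as its component at $\p_i$. Its component at $\p_j$, for $j\ne i$, is the residue of $\pi_{\PP_i}$ in $\Gamma(\PP_j)$, and all other components are trivial. By property 3, the class of this $M$-atom is $0$ or $\sum_{j\ne i}g_j=g_i$. So the classes of the $M$-atoms in $M_{\p_i}$ are exactly $0$ and $g_i$.

Let $s\in[0,r+1]$. For $i\in[0,r]$ choose distinct $M$-atoms $x_i$ of class $g_i$, such that $x_i\in M_{\p_i}$ for $i<s$ and $x_i$ is a regular prime for $i\ge s$. Let $a=(x_0\cdots x_r)^2$. If $b\in H$ divides $a$, then its $r+1$ components are either all non-principal or all principal. In the first case each has value $1$, and $b$ and $a/b$ are atoms. The atoms of the second kind are the principal $M$-atoms at $\p_i$ for $i<s$ and the squares $x_i^2$ for $i\ge s$. Therefore $\LL(a)=\{2,\,r+1+s\}$.

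Together with \eqref{krull}, this gives $[1,2r]\subset\Delta(\OO)$ and $\rho(\OO)\ge r+1$. Since $\Dav(G)=r+1$, the assertions follow from \eqref{delta}, Proposition~\ref{general} and $\rho(\OO)\le\Dav(G)$.
\end{proof}

\subsection*{The final proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1 follows from Propositions~\ref{general} and~\ref{sharp} and \eqref{delta}. Part 3 is Proposition~\ref{two}.

For part 2 we use Proposition~\ref{seminormal}. Let $0\ne G_0\subset G$ be a subgroup. By \eqref{dav} we have $\Dav(G_0)-1\ge\sum_\ell(\ell-1)\mathsf r_\ell(G_0)$, and hence
\[
\Dav(G/G_0)+2\mathsf r^*(G_0)+1\le\Dav(G)+1+\sum_\ell(3-\ell)\mathsf r_\ell(G_0).
\]
The right side is at most $\Dav(G)+\mathsf r_2(G)+1$, and it is less than $\Dav(G)$ if $\gcd(|G|,6)=1$. This proves the two bounds.

Let $G$ be cyclic of order $n\ge5$ and $m=|G_0|$. We check that $n/m+2\mathsf r^*(G_0)+1\le n$. If $m=2$, this holds because $n\ge6$. If $3\le m<n$, then $2\mathsf r^*(G_0)+1\le m$ and $n/m+m\le n$. If $m=n$, then $2\mathsf r^*(G_0)+2\le n$. Including the case $G\cong C_4$ of Proposition~\ref{seminormal}, we get $\cat(\OO)\le n$ for all $n\ge4$. Now \eqref{delta} and \eqref{krull} give $\cat(\OO)=n$ and $\Delta(\OO)=[1,n-2]$.

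Finally, let $|G|=p$ be a prime. The elasticity is given by Lemma~\ref{prime}, and the other formulas have just been proved for $p\ge5$. For $p=3$ we have $1\in\Delta(\OO)$ by \eqref{krull}. Proposition~\ref{seminormal} gives $\cat(\OO)\le4$, and $\cat(\OO)\le3$ if $k\le1$, while $2\in\Delta(\OO)$ if $k\ge2$ by Lemma~\ref{prime}. With \eqref{delta}, the formulas follow. For $p=2$ they are \eqref{philipp}. They also follow from part 3: by \eqref{div}, we have $\cat(\OO_\p)\le2$ for all $\p$, and $E_\p=\emptyset$ whenever $G_\p\ne0$, so that $k'=k$.
\end{proof}

\section{Consequences and refinements of the main theorem}\label{sec:cons}

In fields of small degree, the hypothesis of part 2 holds automatically.

\begin{corollary}
Let $\OO$ be a non-principal, locally half-factorial order in a quadratic or cubic field, with non-trivial Picard group $G$. Then all conclusions of part 2 of Theorem~\ref{main} hold. In particular, $\cat(\OO)=|G|$ and $\Delta(\OO)=[1,|G|-2]$ if $G$ is cyclic of order at least $4$.
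\end{corollary}

\begin{proof}
By \cite[Lemma 4.2]{Ph}, a half-factorial localization of an order in a field of degree at most $3$ has exponent $1$. So $\OO$ is seminormal.
\end{proof}

In degree $4$, symmetric primes occur.

\begin{example}\label{example}
The field $K=\Q(\zeta_5)$ has class number one, and its units are generated by $-\zeta_5$ and $\eps=(1+\sqrt5)/2$. The prime $3$ is inert, and we write $\alpha\mapsto\bar\alpha$ for reduction to $L=\OO_K/3\OO_K=\F_{81}$. Let $\beta\in L$ be a root of the primitive polynomial $X^4+X-1$, and set
\[
V=\{\xi\in L\mid\Tr_{L/\F_3}(\beta^2\xi)=0\},\qquad\p=\{3\alpha\mid\alpha\in\OO_K,\ \bar\alpha\in V\},\qquad\OO=\Z+\p.
\]
Then $\OO$ is a locally half-factorial order with $|\Pic(\OO)|=2$ and $k=k'=1$, but
\[
\cat(\OO)=4,\qquad\rho(\OO)=2,\qquad\Delta(\OO)=\{1,2\}.
\]
\end{example}

\begin{proof}
The traces $s_t=\Tr(\beta^t)$ begin with $1,0,0,0$ and satisfy $s_{t+4}=s_t-s_{t+1}$. One finds that $s_t=0$ exactly when $t$ lies, modulo $40$, in one of the sets
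\[
T_0=\{2,6,14,18,20\},\qquad T_1=\{1,3,5,9,15,25,27,35\}.
\]
Thus $V\setminus\{0\}=\{\pm\beta^{t-2}\mid t\in T_0\cup T_1\}$. In particular, $1\in V$ and $\beta^{10}\notin V$, so $V\cap\F_9=\F_3$. Modulo $40$, the set $T_1+T_1$ consists of all even residues and $T_0+T_1$ of all odd ones. The even residues missing from $T_0+T_0$ form the set
\[
T_2=\{2,6,10,14,18,30\},\qquad\text{which satisfies}\quad T_2=20-T_2.
\]

The ring $\OO$ has conductor $9\OO_K$, and $\p$ is its only non-regular prime. Every element of $L$ is a product of two elements of $V$. Hence all atoms of $\OO_\p$ have value $1$, and $\OO_\p$ is half-factorial.

The group $\Gamma_\p\cong L^\times/\{\pm1\}\times L/V$ is cyclic of order $120$. We have $\eps^4=-(1-3(\eps+1))$ and $\bar\eps+1\in\F_9\setminus\F_3$. So $\bar\eps$ has order $8$, and $\eps^4$ has order $3$ in $\Gamma_\p$. As $\bar\zeta_5$ has order $5$, the image of $\OO_K^\times$ in $\Gamma_\p$ has index $2$. By \eqref{exact}, $|\Pic(\OO)|=2$ and $k=1$. Moreover, for a local unit $\alpha$, an element $3^m\alpha$ of $M_\p$ is principal if and only if $\bar\alpha$ is a square.

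Consequently, $A_\p$ and $B_\p$ correspond to $T_0$ and $T_1$, we have $k'=1$, and
\[
E_\p=\{9\alpha\mid\bar\alpha=\pm\beta^{t-4}\text{ for some }t\in T_2\}.
\]
Taking $a=81\gamma$ with $\bar\gamma=\beta^{12}$ shows that $\p$ is symmetric. Now apply part 3 of Theorem~\ref{main}.
\end{proof}

Thus \eqref{philipp} fails without the exponent hypothesis. The example also shows that the case $\#I=1$ of the proposition in Section 3 of the arXiv version of \cite{Ph} needs this hypothesis: there $\#I=k'$, and $\cat(H)=3$ is asserted for exponent $2$ as well. The statement of \cite[Theorem 1.1]{Ph} is not affected.

\end{document}
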